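# Unique determination of a time-dependent potential for wave equations in a half-space from reflection data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inverse problem of recovering a time-dependent potential $q$ in the wave equation $\partial_t^2u-\Delta u+qu=0$, posed in a half-space of $\mathbb R^n$, $n\ge2$, from the Dirichlet-to-Neumann map. We prove global uniqueness for smooth potentials with bounded derivatives, provided that the medium below some depth amplifies waves at most polynomially. This covers all such potentials supported in a layer of arbitrary thickness. We assume no smallness, no analyticity, and no decay in time or along the boundary.

## 1. Introduction

### 1.1. Statement of the problem

Let $n\ge2$. We write $x=(t,y)\in\mathbb R\times\mathbb R^{n-1}$ for the time and the horizontal variables, and $z$ for the depth. We set
$$Q=\mathbb R^n\times(0,\infty),\qquad Q_L=\mathbb R^n\times(0,L),\qquad \Box=\partial_t^2-\Delta_y-\partial_z^2 .$$
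Let $q$ belong to $C_b^\infty(\overline Q)$, the space of complex valued smooth functions that are bounded together with each of their derivatives. For $g\in C_0^\infty(\mathbb R^n)$, the problem
$$(\Box+q)u=0\ \text{ in }Q,\qquad u_{|z=0}=g,\qquad u=0\ \text{ for }t\ll0 \tag{1.1}$$
has a unique solution $u\in C^\infty(\overline Q)$. We ask whether the Dirichlet-to-Neumann map $\Lambda_q:g\mapsto-\partial_zu_{|z=0}$ determines $q$.

The two usual approaches meet an obstruction here.

1. A light ray that enters $Q$ never returns to the boundary. High frequency beams therefore do not provide the light ray transform of $q$.
2. The hyperplanes $z=\text{const}$ are not strictly pseudoconvex, and local unique continuation across them fails for smooth time-dependent potentials [AB]. The boundary control method is therefore unavailable.

### 1.2. Physical and mathematical interest

In seismic exploration, radar and ultrasound, the medium is often accessible from one side only, and the data consist of echoes. Our problem models the imaging of such a medium when it changes during the experiment. A typical example is a slab modulated periodically in time and space. Its potential has no decay in $(t,y)$, and waves cannot travel around its support.

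Mathematically, the flat boundary is the borderline case for rays: they return to a strictly convex boundary and move away from a concave one. The question is also the multidimensional, time-dependent version of the Borg–Marchenko uniqueness problem on the half-line.

### 1.3. Existing papers

In one space dimension, nonstationary inverse scattering goes back to Nizhnik [N]. Dyatlov [D] proved that the boundary response of a half-line determines a continuous time-dependent potential. In that case depth can serve as an evolution variable, whereas for $n\ge2$ the Cauchy problem in $z$ is ill-posed.

For $n\ge2$, one-sided data determine time-independent coefficients, by the boundary control method [B] and Tataru's theorem [T]. Eskin [E] extended this to coefficients that are analytic in time.

For general time dependence, Stefanov [S] and Ramm and Sjöstrand [RS] proved uniqueness when the unknown region is bounded in space and surrounded by measurements. Isakov [I] added initial and final data, and Kian [K] showed that about half of those data suffice. Stefanov and Yang [SY] recovered light ray transforms on Lorentzian manifolds, along rays that return to the boundary. Alexakis, Feizmohammadi and Oksanen [AFO] treated spatially compact manifolds under curvature bounds.

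The recent theorems of Oksanen, Rakesh and Salo [ORS] and of Filippas and Oksanen [FO] concern perturbations with compact support in space-time, observed from all sides. Oksanen and Sarkkinen [OS] gave counterexamples to the recovery of metrics on certain noncompact domains. With backscattering data, Nursultanov, Oksanen and Stefanov [NOS] proved uniqueness for small potentials with bounded spatial support.

None of these results covers a general time-dependent layer observed from one side when $n\ge2$.

### 1.4. Main result

For $p\in L^\infty(Q)$, let $G_p^+F$ and $G_p^-F$ be the forward and backward solutions of $(\Box+p)w=F$, $w_{|z=0}=0$. We call $p$ *tempered* if there are $C,m_0>0$ such that
$$\|e^{\mp\gamma t}G^\pm_pF\|_{H^1(Q)}\le C\gamma^{-m_0}\|e^{\mp\gamma t}F\|_{L^2(Q)},\qquad 0<\gamma\le1, \tag{1.2}$$
for all $F\in L^2(Q)$ with bounded support. Our assumption concerns only the deep part of the medium:

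**(H)** There are $L_0>0$ and a tempered potential $p$ such that $q=p$ for $z>L_0$.

In the appendix we check that (H) holds in each of the following cases.

- **(i)** $\int_0^\infty z\,\|q(\cdot,z)\|_{L^\infty(\mathbb R^n)}\,dz<\infty$. This includes every potential supported in a layer.
- **(ii)** For some $L_0,T>0$, the potential $q$ is nonnegative and independent of $t$ on each of the two sets $\{z>L_0,\ \pm t>T\}$. This includes every time-dependent layer above a static nonnegative substrate.

**Theorem 1.** *Let $n\ge2$ and let $q_1,q_2\in C_b^\infty(\overline Q)$ satisfy (H). If $\Lambda_{q_1}=\Lambda_{q_2}$, then $q_1=q_2$ in $Q$.*

The substrate $p$ and the depth $L_0$ are unknown, and may a priori differ for $q_1$ and $q_2$. Condition (H) does not restrict the upper layer, so solutions of (1.1) may grow exponentially in time. The proof uses the data on the whole boundary and for all times. We do not know whether (H) can be removed.

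We use pairs of solutions that decay exponentially with depth. Their tangential exponential weights are causal, which links them to $\Lambda_q$, and their products give the Fourier–Laplace transform of $q_1-q_2$ up to errors. The errors are not exponentially small, so we absorb them in a norm of $q_1-q_2$ that involves all frequencies at once. Two points need new arguments. Nearly glancing waves require weights below the growth rate of (1.1), which we reach by analytic continuation in the weight. The lack of decay requires a frequency localization adapted to the tangential light cone.

Our solutions are built from a constant coefficient fundamental solution, a Carleman estimate with linear weight and the Hahn–Banach theorem. These tools are used for the wave equation in [K]; see [BU] for linear weights in elliptic partial data problems. Absorption of the unknown difference goes back to [BK], and norms adapted to a conjugated symbol appear in [HT]. The last step, from exponential decay of a transform to vanishing, is as in [DKSU, FK].

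### 1.5. Outline

Section 2 contains notation and a fundamental solution. In Section 3 we construct geometric optics solutions in a layer. Section 4 gives a Carleman estimate. In Section 5 we extend the solutions to $Q$ and prove an orthogonality identity. Theorem 1 is proved in Section 6. The appendix contains two auxiliary proofs.

## 2. Preliminary results

We write $\eta=(\eta_0,\eta')\in\mathbb C\times\mathbb C^{n-1}$. All dot products, pairings and transposes are bilinear. A vector $\lambda\in\mathbb R^n$ is *timelike* if $|\lambda_0|>|\lambda'|$. For $a\in L^2(\mathbb R^n)$ we write $\|a\|$ for its norm, and we say that $a$ has *spectrum in* a set if $\hat a$ vanishes almost everywhere outside it. The notation $A\asymp B$ means that $A/B$ lies between two positive absolute constants.

Given $\omega\in\mathbb S^{n-2}$, we put
$$x^\pm=\tfrac12(t\pm\omega\cdot y),\qquad\partial_\pm=\partial_t\pm\omega\cdot\nabla_y,\qquad\theta_\pm=\theta_0\pm\omega\cdot\theta'\quad(\theta\in\mathbb R^n).$$
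Thus $\partial_\pm x^\pm=1$, $\partial_\pm x^\mp=0$, and $\partial_\pm$ has symbol $i\theta_\pm$.

We recall the standard consequences of the energy inequality (see [LM, Chapter 3, Section 8] for the underlying theory). If $q\in L^\infty(Q)$ and $\gamma$ is large enough, then
$$G^\pm_q:e^{\pm\gamma t}L^2(Q)\to e^{\pm\gamma t}H^1_0(Q)$$
are bounded and are transposes of each other. They propagate supports with speed at most one. If $\phi\in C_0^\infty(\mathbb R^{1+n})$ and $\phi_{|z=0}=g$, the solution of (1.1) is
$$u=\phi-G_q^+(\Box+q)\phi. \tag{2.1}$$

For $\eta\in\mathbb C^n$ and $\kappa\in\mathbb C$, define
$$P_{q,\eta,\kappa}=e^{-\eta\cdot x+\kappa z}(\Box+q)e^{\eta\cdot x-\kappa z},\qquad P_{q,\eta}=P_{q,\eta,0}.$$

**Lemma 1.** *Let $\tau=|\operatorname{Re}\kappa|>0$, $\ell>0$ and $j\in\mathbb N$. There is a linear operator $\mathcal E$ such that, for $F\in H^j(\mathbb R^{1+n})$ supported in $\{|z|\le\ell\}$, we have $P_{0,\eta,\kappa}\mathcal EF=F$ and*
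$$\tau\|\mathcal EF\|_{H^j(\{|z|<\ell\})}+\|(\partial_z-\kappa)\mathcal EF\|_{H^j(\{|z|<\ell\})}\le6\ell\,\|F\|_{H^j}. \tag{2.2}$$
*Moreover, $\mathcal EP_{0,\eta,\kappa}w=w$ for $w\in C_0^\infty(\mathbb R^{1+n})$.*

*Proof.* By reflection in $z$ we may assume $\operatorname{Re}\kappa=\tau$. The Fourier transform in $x$ turns $P_{0,\eta,\kappa}$ into $\zeta^2-(\partial_z-\kappa)^2$, where
$$\zeta^2=(\eta_0+i\theta_0)^2-(\eta'+i\theta')\cdot(\eta'+i\theta'),\qquad\operatorname{Re}\zeta\ge0 .$$
This operator has the fundamental solution
$$\Gamma_\theta(z)=\begin{cases}e^{\kappa z}\,e^{-\zeta|z|}/(2\zeta),&\operatorname{Re}\zeta\ge\tau,\\ \mathbf 1_{z<0}\,e^{\kappa z}\sinh(\zeta z)/\zeta,&\operatorname{Re}\zeta<\tau.\end{cases}$$
We have $|(\partial_z-\kappa)\Gamma_\theta|\le1$ and $|\Gamma_\theta|\le2/\tau$. The second bound is immediate if $|\zeta|\ge\tau/2$, and otherwise it follows from $|\Gamma_\theta(z)|\le|z|e^{-\tau|z|/2}$. Let $\mathcal E$ act by convolution in $z$ with $\Gamma_\theta$. It commutes with derivatives, so Plancherel's theorem and the Cauchy–Schwarz inequality give (2.2). ∎

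## 3. Geometric optics solutions in a layer

### 3.1. Choice of the phases

The function $e^{\alpha x^++\beta x^--\kappa z}$ solves the free wave equation when $\alpha\beta=\kappa^2$. We need two such functions with a prescribed product.

**Lemma 2.** *Let $s\in\mathbb C$ with $\sigma=\operatorname{Re}s>0$, and let $\xi_\pm\in\mathbb R$ with $\mu=|\xi_+|\ge\nu=|\xi_-|$. Set $K=|s|+\nu$ if $\xi_+\xi_->0$, and $K=|s|$ otherwise. There are $\alpha_k,\beta_k,\kappa_k\in\mathbb C$, $k=1,2$, such that:*

*(a) $\alpha_k\beta_k=\kappa_k^2$, $\ \alpha_1+\alpha_2=i\xi_+$, $\ \beta_1+\beta_2=i\xi_-$ and $\kappa_1+\kappa_2=s$;*

*(b) $\operatorname{Re}\kappa_k\ge\sigma/3$ and $(\operatorname{Re}\alpha_1)(\operatorname{Re}\beta_1)\ge0$;*

*(c) $\displaystyle\Big|\frac{\alpha_1}{\kappa_1}\Big|\asymp1+\frac\mu K$ and $\displaystyle\Big|\frac{\beta_2}{\kappa_2}\Big|\asymp\frac\nu K+\frac K{K+\mu}$;*

*(d) either $|\kappa_1|\asymp|\kappa_2|\asymp K$, or $\xi_+\xi_-=E^2$ with $E\asymp K$ and $\{\kappa_1,\kappa_2\}=\{(s\pm iE)/2\}$.*

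*In particular, $|\alpha_k|+|\beta_k|\le C(|s|+\mu)$ with an absolute constant $C$.*

*Proof.* Put $S=|s|$ and $E=\sqrt{\mu\nu}$. By complex conjugation we may assume $\xi_+\ge0$. For $h>0$, suppose that $(\tilde\alpha_k,\tilde\beta_k,\kappa_k)$ satisfy (a) and (b) for $(\tilde\xi_+,\tilde\xi_-)=(\xi_+/h,h\xi_-)$. Then $\alpha_k=h\tilde\alpha_k$, $\beta_k=\tilde\beta_k/h$ and $\kappa_k$ satisfy them for $(\xi_+,\xi_-)$.

*Case 1: $E\le S/4$.* Then $K\asymp S$. Take $h=\max(1,4\mu/S)$, so that $|\tilde\xi_\pm|\le S/4$. Write $\tilde\xi_\pm=f_0\pm f_1$, where $|f_0|+|f_1|\le S/4$, and set
$$\kappa_2=\frac12\Big(s-if_0-\frac{f_1^2}{s+if_0}\Big),\qquad\kappa_1=s-\kappa_2,$$
$$\tilde\alpha_2=\tilde\beta_2=-\kappa_2,\qquad\tilde\alpha_1=\kappa_2+i\tilde\xi_+,\qquad\tilde\beta_1=\kappa_2+i\tilde\xi_- .$$
Property (a) follows from $\kappa_1^2-(\kappa_2+if_0)^2=f_1^2$. Since $|f_1|\le|s+if_0|/3$, we have $4\sigma/9\le\operatorname{Re}\kappa_2\le\sigma/2$ and $|\kappa_2-s/2|\le S/8$. This gives (b), (d) and $|\tilde\alpha_1|\asymp S$. Finally, (c) holds because $h\asymp1+\mu/K$ and $\nu/K\le1/(4h)$.

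In the other two cases $E>S/4$, so that $K\le5E$. We take $h=\mu/E=E/\nu$ and show that
$$|\tilde\alpha_1/\kappa_1|\asymp|\tilde\beta_2/\kappa_2|\asymp E/K. \tag{3.1}$$
This implies (c), since $\mu/K\ge1/5$ and $K/\mu\le25\nu/K$.

*Case 2: $E>S/4$ and $\xi_-<0$.* Here $K=S$ and $\tilde\xi_\pm=\pm E$. Choose $\rho$ with $\rho^2=s^2-E^2$ and $\operatorname{Im}\rho\ge0$, and set
$$\kappa_1=\kappa_2=\frac s2,\qquad\tilde\alpha_1=-\tilde\beta_2=\frac{\rho+iE}2,\qquad\tilde\beta_1=-\tilde\alpha_2=\frac{\rho-iE}2 .$$
Then (a), (b) and (d) hold, and $E/2\le|\tilde\alpha_1|\le3E$ gives (3.1).

*Case 3: $E>S/4$ and $\xi_->0$.* Here $\tilde\xi_\pm=E$. Let $D=\min(E,2S+\nu)$, and choose $\rho$ with $\rho^2=(1-D^2/E^2)(E^2+s^2)$ and $\operatorname{Re}\rho\ge0$. Set
$$2\kappa_1=s+iD,\qquad2\tilde\alpha_1=\frac{Ds}E+iE+i\rho,\qquad2\tilde\beta_1=\frac{Ds}E+iE-i\rho,$$
$$2\kappa_2=s-iD,\qquad\tilde\alpha_2=iE-\tilde\alpha_1,\qquad\tilde\beta_2=iE-\tilde\beta_1 .$$
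Expanding the products gives (a).

If $D=E$, then $E\asymp K$, $\tilde\alpha_1=\tilde\beta_1=\kappa_1$ and $\tilde\beta_2=-\kappa_2$. Hence (b), (d) and (3.1) hold.

If $D<E$, then $S<E/2$ and $K\le2|\kappa_k|\le3K$. The principal square root of $E^2+s^2$ has real part at least $E/2$, so
$$|\operatorname{Im}\rho|\le2\sigma S/E\le D\sigma/E .$$
Thus $\operatorname{Re}\tilde\alpha_1\ge0$ and $\operatorname{Re}\tilde\beta_1\ge0$. The numbers $\tilde\alpha_1$ and $\tilde\beta_2$ have imaginary part at least $E/4$ and modulus at most $2E$, which gives (3.1). ∎

### 3.2. Construction of the amplitudes

Fix $L>0$, an integer $M\ge1$ and $C_1\ge1$. Consider $\omega\in\mathbb S^{n-2}$, $d\ge1$, a sign $\pm$, and parameters satisfying
$$\alpha\beta=\kappa^2\ne0,\qquad|\alpha|+|\beta|\le C_1d,\qquad\eta\cdot x=\alpha x^++\beta x^-\pm t/d . \tag{3.2}$$
Let $a\in L^2(\mathbb R^n)$ have spectrum in
$$\{\theta:\ |\theta|\le C_1,\ \ |\alpha\theta_-|+|\beta\theta_+|\le C_1|\kappa|\}, \tag{3.3}$$
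and define $A$ by the Fourier multiplier formula
$$A(\cdot,z)=\exp\Big(-\frac z{2\kappa}(\alpha\partial_-+\beta\partial_+)\Big)a . \tag{3.4}$$
With Sobolev norms taken over $Q_{L+1}$, put
$$\|F\|_*=\|F\|_{H^M}+|\alpha/\kappa|\,\|\partial_-F\|_{H^M}+|\beta/\kappa|\,\|\partial_+F\|_{H^M}.$$

**Proposition 1.** *Let $q\in C_b^\infty(\overline Q)$. There are $\tau_0\ge1$ and $C$, depending only on $n,q,L,M,C_1$, with the following property. If $\operatorname{Re}\kappa\ge\tau_0$, there is $r\in H^{M+2}(Q_{L+1})$ such that*
$$P_{q,\eta,\kappa}(A+r)=0\ \text{ in }Q_{L+1},\qquad\|A\|_*+|\kappa|\,\|r\|_*\le C\|a\| . \tag{3.5}$$

*Proof.* We have $P_{q,\eta,\kappa}=\mathcal T+\mathcal B$, where
$$\mathcal T=\alpha\partial_-+\beta\partial_++2\kappa\partial_z,\qquad\mathcal B=\Box+q\pm d^{-1}(2\partial_t+\alpha+\beta)+d^{-2}.$$
The coefficients of $\mathcal B$ are uniformly bounded in $C_b^\infty$, and $\mathcal TA=0$. By (3.3), $\|A\|_*+\|A\|_{H^{M+5}}\le C\|a\|$.

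Let $X$ be a bounded extension operator from $H^{M+3}(Q_{L+1})$ to functions in $H^{M+3}(\mathbb R^{1+n})$ supported in $\{|z|\le L+2\}$. By Lemma 1, the operator $q\mathcal EX$ has norm at most $1/2$ on $H^{M+3}(Q_{L+1})$ if $\tau_0$ is large. Then
$$r=-\mathcal EX(1+q\mathcal EX)^{-1}\mathcal BA$$
solves the equation in (3.5). Writing $\kappa r=\partial_zr-(\partial_z-\kappa)r$ and using (2.2), we find $|\kappa|\,\|r\|_{H^{M+2}}\le C\|a\|$.

The equation now gives
$$\|(\alpha\partial_-+\beta\partial_+)r\|_{H^M}=\|2\kappa\partial_zr+\mathcal B(A+r)\|_{H^M}\le C\|a\| .$$
Since $\min(|\alpha|,|\beta|)\le|\kappa|$, one of $\alpha\partial_-r$ and $\beta\partial_+r$ is already bounded in $H^M$ by $C\|a\|$. Hence so is the other. ∎

## 4. Carleman estimate

For timelike $\lambda\in\mathbb R^n$ we set $\gamma(\lambda)=\min(1,|\lambda_0|-|\lambda'|)$ and
$$\|w\|_\lambda=\|e^{-\lambda\cdot x}w\|_{L^2(Q)},\qquad\|w\|_{1,\lambda}^2=\|w\|_\lambda^2+\|\nabla_{x,z}w\|^2_\lambda .$$
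Condition (H) enters the proof of Theorem 1 only through the next result.

**Theorem 2.** *Let $q\in L^\infty(Q)$ satisfy (H). There are $C>0$ and $m_1\in\mathbb N$ such that, for all timelike $\lambda$,*
$$\|w\|_{1,\lambda}\le C\gamma(\lambda)^{-m_1}\|(\Box+q)w\|_\lambda,\qquad w\in C_0^\infty(Q). \tag{4.1}$$

We first treat the tempered potential.

**Lemma 3.** *If $p$ satisfies (1.2), then $\|w\|_{1,\lambda}\le C\gamma(\lambda)^{-m_0}\|(\Box+p)w\|_\lambda$ for all timelike $\lambda$ and all $w\in C_0^\infty(Q)$.*

*Proof.* We assume $\lambda_0>0$; the other case is symmetric. Write $\gamma=\gamma(\lambda)$ and $\lambda\cdot x=\gamma t+\varphi(x)$. The linear function $\varphi$ is nondecreasing along future directed causal curves.

Let $F=(\Box+p)w$ and $c\in\mathbb R$. By finite speed of propagation, $w=G_p^+(\mathbf 1_{\varphi<c}F)$ on $\{\varphi<c\}$. Hence (1.2) gives
$$\int_{\varphi<c}e^{-2\gamma t}\big(|w|^2+|\nabla_{x,z}w|^2\big)\le C\gamma^{-2m_0}\int_{\varphi<c}e^{-2\gamma t}|F|^2 .$$
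Multiply by $2e^{-2c}$ and integrate over $c\in\mathbb R$. ∎

**Proof of Theorem 2.** Write $\gamma=\gamma(\lambda)$. Since $q-p$ is bounded and vanishes for $z>L_0$, Lemma 3 gives
$$\|w\|_{1,\lambda}\le C\gamma^{-m_0}\big(\|(\Box+q)w\|_\lambda+\|\mathbf 1_{z<L_0}w\|_\lambda\big). \tag{4.2}$$
Choose a smooth $\psi(z)$ equal to $1$ for $z\le L_0+1$ and to $0$ for $z\ge L_0+2$. Lemma 1, with $\eta=\lambda$ and $\kappa=-\tau$, gives
$$\tau\|e^{-\tau z}\psi w\|_\lambda\le C\|e^{-\tau z}\Box(\psi w)\|_\lambda .$$
For large $\tau$, independently of $\lambda$, we may replace $\Box$ by $\Box+q$. The commutator $[\Box,\psi]$ is of first order and is supported in $\{z\ge L_0+1\}$. Therefore
$$\|\mathbf 1_{z<L_0}w\|_\lambda\le Ce^{\tau L_0}\|(\Box+q)w\|_\lambda+Ce^{-\tau}\|w\|_{1,\lambda}.$$
Insert this in (4.2) and take $e^\tau=C'\gamma^{-m_0}$ with $C'$ large. The last term is absorbed, and (4.1) follows for any integer $m_1\ge m_0(1+L_0)$. ∎

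## 5. Solutions in the half-space

### 5.1. Extension of the geometric optics solutions

**Proposition 2.** *In the setting of Proposition 1, assume also that $q$ satisfies (H), and that $\pm\operatorname{Re}\alpha\ge0$ and $\pm\operatorname{Re}\beta\ge0$ with the sign of (3.2). Then $\operatorname{Re}\eta$ is timelike, and $(\Box+q)u=0$ has a solution in $Q$ of the form*
$$u=e^{\eta\cdot x}\big(\mathbf 1_{z<L}\,e^{-\kappa z}(A+r)+R\big),\qquad\|R\|_{L^2(Q)}\le Cd^{m_1+1}e^{-L\operatorname{Re}\kappa}\|a\| . \tag{5.1}$$

*Proof.* The sign conditions give $\gamma(\operatorname{Re}\eta)\ge1/d$. Let $\chi(z)$ be smooth, equal to $1$ for $z\le L$ and to $0$ for $z\ge L+\frac12$. Put $U=\chi e^{-\kappa z}(A+r)$ and $F=P_{q,\eta}U$. Every term of $F$ contains a derivative of $\chi$, and $|\kappa|\le C_1d$. Hence
$$\|F\|_{L^2(Q)}\le Cd\,e^{-L\operatorname{Re}\kappa}\|a\| .$$

By Theorem 2, the linear form $P_{q,-\eta}w\mapsto-\int_QFw$, for $w\in C_0^\infty(Q)$, is well defined. Its norm with respect to $L^2(Q)$ is at most $Cd^{m_1}\|F\|_{L^2(Q)}$. The Hahn–Banach theorem gives $R_0\in L^2(Q)$ with the same bound and $P_{q,\eta}R_0=-F$. Take $R=R_0+\mathbf 1_{z\ge L}U$. ∎

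### 5.2. Orthogonality for all timelike weights

**Theorem 3.** *Let $q_1,q_2\in C_b^\infty(\overline Q)$ satisfy (H) and $\Lambda_{q_1}=\Lambda_{q_2}$. Let $\lambda$ be timelike. If $u_1\in e^{\lambda\cdot x}L^2(Q)$ and $u_2\in e^{-\lambda\cdot x}L^2(Q)$ solve $(\Box+q_k)u_k=0$ in $Q$, then*
$$\int_Q(q_1-q_2)u_1u_2=0 . \tag{5.2}$$

*Proof.* After exchanging the indices if necessary, we may assume $\lambda_0>0$. Let
$$\mathcal D=\{w\in H^1(\mathbb R^{1+n}):\ \operatorname{supp}w\subset\overline Q,\ \Box w\in L^2(\mathbb R^{1+n})\},$$
with the norm $\|w\|_{H^1}+\|\Box w\|_{L^2}$. Translation in $z$, truncation and mollification show that $C_0^\infty(Q)$ is dense in $\mathcal D$. Consequently
$$\mathcal K_k(\eta):=\{v\in L^2(Q):P_{q_k,\eta}v=0\}\ \text{ is the annihilator of }\ P_{q_k,-\eta}\mathcal D. \tag{5.3}$$

*Step 1: the weight $\lambda\cdot x=\gamma t$ with $\gamma$ large.* Let $u_k^g$ solve (1.1) for $q_k$. The difference $w=u_1^g-u_2^g$ has zero Cauchy data on $\{z=0\}$. Its extension by zero therefore belongs to $e^{\gamma t}\mathcal D$, and $(\Box+q_2)w=(q_2-q_1)u_1^g$. By (5.3), the function $F=(q_1-q_2)u_2\in e^{-\gamma t}L^2(Q)$ satisfies $\int_QFu_1^g=0$ for every $g$.

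Let $v=G_{q_1}^-F$. For $\phi\in C_0^\infty(\mathbb R^{1+n})$ and $g=\phi_{|z=0}$, formula (2.1) gives
$$\int_Qv\,(\Box+q_1)\phi=\int_QF\,(\phi-u_1^g)=\int_QF\phi .$$
Thus the extension of $v$ by zero belongs to $e^{-\gamma t}\mathcal D$, and $(\Box+q_1)v=F$. A second application of (5.3) gives $\int_QFu_1=0$, which is (5.2).

*Step 2: analytic continuation in the weight.* Let $\mathcal U$ be the convex open set of all $\eta\in\mathbb C^n$ with $\operatorname{Re}\eta_0>|\operatorname{Re}\eta'|$. Let $Z$ be the set of $\eta\in\mathcal U$ such that
$$\int_Q(q_1-q_2)v_1v_2=0\qquad\text{for all }v_1\in\mathcal K_1(\eta),\ v_2\in\mathcal K_2(-\eta).$$
We must show that $Z=\mathcal U$. By Step 1, $Z$ contains $(\gamma,0)+i\mathbb R^n$.

The bounded operators $P_{q_k,-\eta}:\mathcal D\to L^2(Q)$ depend polynomially on $\eta$. By Theorem 2, they are bounded below when $\operatorname{Re}\eta$ is timelike. Fix such a point $\eta^0$ and a bounded left inverse $T_0$ of $P_{q_k,-\eta^0}$. Near $\eta^0$, the operator $T(\eta)=(T_0P_{q_k,-\eta})^{-1}T_0$ is a holomorphic left inverse of $P_{q_k,-\eta}$. By (5.3),
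$$\Pi_k(\eta)=1-\big(P_{q_k,-\eta}T(\eta)\big)^t$$
is a holomorphic family of projections onto $\mathcal K_k(\eta)$.

Every point of $\mathcal U$ is therefore the center of a ball in which $Z$ is the zero set of a holomorphic function of the form
$$\eta\longmapsto\Pi_2(-\eta)^t(q_1-q_2)\Pi_1(\eta).$$
It follows that the interior of $Z$ is closed in $\mathcal U$. This interior is nonempty, because a holomorphic function on a ball centered at $(\gamma,0)$ that vanishes on $(\gamma,0)+i\mathbb R^n$ is zero. Hence $Z=\mathcal U$. ∎

## 6. Uniqueness result

Assume the hypotheses of Theorem 1, including $\Lambda_{q_1}=\Lambda_{q_2}$, and put $q=q_1-q_2$. Let $m_1$ be an exponent in Theorem 2 that is valid for both potentials. Fix $L>0$ and set
$$m=2m_1+3,\qquad M=3n+m+1 .$$
We use two parameters, $\sigma\ge2$ and $0<\delta\le1/6$. Constants $C$ depend only on $n,L,q_1,q_2$. Constants $C_\delta$ may also depend on $\delta$.

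### 6.1. A norm adapted to the light cone

A *frame* is a triple $\Xi=(\xi,\omega,s)\in\mathbb R^n\times\mathbb S^{n-2}\times\mathbb C$ with $\xi'\in\mathbb R\omega$ and $\operatorname{Re}s=\sigma$. For a frame we have $\xi\cdot x=\xi_+x^++\xi_-x^-$, and we define
$$d=|s|+|\xi|,\qquad K=|s|+\max(|\xi_0|-|\xi'|,0),\qquad I_\Xi(F)=\int_{Q_L}q\,e^{i\xi\cdot x-sz}F\,dx\,dz .$$
When $|\xi_+|\ge|\xi_-|$, this $K$ is the one in Lemma 2. We also define two norms on $\mathbb R^n$:
$$|\theta|_{\Xi,1}=|\theta|+K^{-1}|\xi_+\theta_-|,\qquad|\theta|_{\Xi,2}=|\theta|+K^{-1}|\xi_-\theta_+| .$$

A pair $a,b\in L^2(\mathbb R^n)$ is *admissible* for $\Xi$ if $a$ has spectrum in $\{|\theta|_{\Xi,1}\le\delta\}$ and $b$ has spectrum in $\{|\theta|_{\Xi,2}\le\delta\}$. We will estimate
$$N=N(\sigma,\delta)=\sup\,d^{-m}|I_\Xi(ab)|, \tag{6.1}$$
where the supremum is over all frames and all admissible pairs with $\|a\|,\|b\|\le1$. This quantity is finite, since $N\le L\|q\|_{L^\infty}$.

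The next lemma, proved in the appendix, shows that $N$ controls more general amplitudes. With Sobolev norms taken over $Q_L$, put
$$\|A\|_{\Xi,1}=\|A\|_{H^M}+\frac{|\xi_+|}K\|\partial_-A\|_{H^M},\qquad\|B\|_{\Xi,2}=\|B\|_{H^M}+\frac{|\xi_-|}K\|\partial_+B\|_{H^M}.$$

**Lemma 4.** *For every frame $\Xi$, every admissible pair $a,b$ and every integer $j\ge1$,*
$$|I_\Xi(z^jab)|\le C^jd^mN\|a\|\,\|b\| . \tag{6.2}$$
*For all $A,B\in H^{M+1}(Q_L)$,*
$$|I_\Xi(AB)|\le C_\delta\,d^mN\|A\|_{\Xi,1}\|B\|_{\Xi,2}. \tag{6.3}$$

It is essential that the constant in (6.2) does not depend on $\delta$.

### 6.2. Intermediate result

**Proposition 3.** *There are $C_0$ and $\sigma_0$, independent of $\delta$, with the following property. If $\sigma\ge\sigma_0$, $\Xi$ is a frame, and $a,b$ is an admissible pair with $\|a\|,\|b\|\le1$, then*
$$d^{-m}|I_\Xi(ab)|\le\Big(C_0\delta+C_\delta\sqrt{\frac{\log(2+|\xi|)}\sigma}\Big)N+C_\delta e^{-\sigma L/3}. \tag{6.4}$$

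*Proof.* Replacing $\omega$ by $-\omega$ and exchanging $a$ and $b$ if necessary, we may assume $\mu=|\xi_+|\ge\nu=|\xi_-|$.

*Step 1: decomposition of $b$.* Set
$$W(\vartheta)=\frac{|\xi_-+\vartheta|}K+\frac K{K+\mu},\qquad|\vartheta|\le1,$$
and note that $|W(\vartheta)-\nu/K|\le2$.

If $\mu\le K$ or $\nu\ge K-1$, then $W(0)\ge1/2$. In this case we take $J=1$, $\vartheta_1=0$ and $b_1=b$.

Otherwise $\nu+1<K<\mu$ and $W\le2$. Define $\vartheta_1=-2\delta$ and $\vartheta_{j+1}=\vartheta_j+\delta W(\vartheta_j)$, and let $J$ be the last index with $\vartheta_J\le2\delta$. Let $\hat b_j$ be the restriction of $\hat b$ to $\{\vartheta_j\le\theta_-<\vartheta_{j+1}\}$. Since $W$ has Lipschitz constant $1/K$, we have $W\le2W(\vartheta_j)$ on $[\vartheta_j,\vartheta_{j+1}]$. Hence
$$\frac{J\delta}2\le\int_{-1}^1\frac{d\vartheta}{W(\vartheta)}\le2K\log(2+\mu).$$

In both cases $b=\sum_{j=1}^Jb_j$, the $b_j$ have disjoint spectra, $|\xi_-+\vartheta_j|\le\mu$, and
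$$J\le C_\delta K\log(2+|\xi|),\qquad|\theta_--\vartheta_j|\le4\delta W(\vartheta_j)\ \text{ on the spectrum of }b_j . \tag{6.5}$$

*Step 2: the phases.* Apply Lemma 2 to $s$, $\xi_+$ and $\xi_-+\vartheta_j$, and call the resulting numbers $\alpha_{k,j},\beta_{k,j},\kappa_{k,j}$. The shift by $\vartheta_j$ changes $K$ by at most $1$. Therefore
$$\Big|\frac{\alpha_{1,j}}{\kappa_{1,j}}\Big|=\Big|\frac{\kappa_{1,j}}{\beta_{1,j}}\Big|\asymp1+\frac\mu K,\qquad\Big|\frac{\beta_{2,j}}{\kappa_{2,j}}\Big|=\Big|\frac{\kappa_{2,j}}{\alpha_{2,j}}\Big|\asymp W(\vartheta_j). \tag{6.6}$$
We claim that
$$\sum_{j=1}^J\big(|\kappa_{1,j}|^{-2}+|\kappa_{2,j}|^{-2}\big)\le C_\delta\frac{\log(2+|\xi|)}\sigma . \tag{6.7}$$

For $J=1$ this follows from Lemma 2(b). Suppose that $J>1$, so that $\mu>K$. The indices for which the first alternative of Lemma 2(d) holds contribute at most $CJ/K^2$, and (6.5) bounds this as required.

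For the other indices, the two phases are $(s\pm iE_j)/2$, with $E_j^2=\xi_+(\xi_-+\vartheta_j)$ and $E_j\asymp K$. Two distinct such indices satisfy
$$|E_j^2-E_{j'}^2|=\mu|\vartheta_j-\vartheta_{j'}|\ge\frac{\delta\mu K}{K+\mu}\ge\frac{\delta K}2 .$$
The $E_j$ are thus separated by at least $\delta/C$. Their contribution is
$$4\sum_{j,\pm}\big(\sigma^2+(\operatorname{Im}s\pm E_j)^2\big)^{-1}\le C_\delta/\sigma,$$
and (6.7) follows.

*Step 3: use of the data.* For each $j$ we apply Proposition 2 twice:

- to $q_1$, the phase $(\alpha_{1,j},\beta_{1,j},\kappa_{1,j})$ and the function $a$;
- to $q_2$, the phase $(\alpha_{2,j},\beta_{2,j},\kappa_{2,j})$ and the function $e^{-i\vartheta_jx^-}b_j$.

By Lemma 2(a) and (b), we can use opposite signs in (3.2). Admissibility, Lemma 2, (6.5) and (6.6) give (3.2) and (3.3) with an absolute constant $C_1$. We take $\sigma_0=3\tau_0$, with $\tau_0$ valid for both potentials.

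Let $A_j,r_j$ be the amplitudes of the first solution. Let $B_j,r_j'$ be those of the second, multiplied by $e^{i\vartheta_jx^-}$. This factor commutes with $\partial_+$ and is uniformly bounded on $H^M$. Thus (3.5) and (6.6) give
$$\|A_j\|_{\Xi,1}+|\kappa_{1,j}|\,\|r_j\|_{\Xi,1}\le C,\qquad\|B_j\|_{\Xi,2}+|\kappa_{2,j}|\,\|r'_j\|_{\Xi,2}\le C\|b_j\| . \tag{6.8}$$

The two tangential exponents add up to $i\xi\cdot x+i\vartheta_jx^-$, so Theorem 3 applies. Together with (5.1), it gives
$$\big|I_\Xi\big((A_j+r_j)(B_j+r_j')\big)\big|\le Cd^{2m_1+2}e^{-\sigma L/3}\|b_j\| .$$
Since $\sum_j\|b_j\|\le\sqrt J\le C_\delta d$, we obtain
$$\sum_j\big|I_\Xi\big((A_j+r_j)(B_j+r_j')\big)\big|\le C_\delta d^me^{-\sigma L/3}. \tag{6.9}$$

*Step 4: the remainders.* Recall that $\sum_j\|b_j\|^2\le1$. By (6.3), (6.8), the Cauchy–Schwarz inequality and (6.7),
$$\begin{aligned}\sum_j\big|I_\Xi(r_jB_j+A_jr_j'+r_jr_j')\big|&\le C_\delta d^mN\sum_j\big(|\kappa_{1,j}|^{-1}+|\kappa_{2,j}|^{-1}\big)\|b_j\|\\&\le C_\delta d^mN\sqrt{\frac{\log(2+|\xi|)}\sigma}.\end{aligned} \tag{6.10}$$

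*Step 5: the leading terms.* Here we sum over $j$ before estimating. Put $X_1=(1+\mu/K)\partial_-$ and $X_2=\partial_+$. Their symbols are bounded by $C\delta$ on the spectrum of $a$. By (3.4) and (6.6),
$$A_j=e^{z(c_jX_1+c_j'X_2)}a,\qquad B_j=e^{zY_j}b_j,$$
where $c_j,c_j'$ are numbers of modulus at most $C$, and $Y_j$ has symbol
$$-\frac i{2\kappa_{2,j}}\big(\alpha_{2,j}(\theta_--\vartheta_j)+\beta_{2,j}\theta_+\big).$$
By (6.5), (6.6) and admissibility, this symbol is bounded by $C\delta$ on the spectrum of $b_j$.

Expanding the exponentials, with $k=(k_1,k_2,k_3)$ a multi-index, we get
$$\sum_jA_jB_j=ab+\sum_{|k|\ge1}\frac{z^{|k|}}{k!}a^{(k)}b^{(k)},$$
$$a^{(k)}=X_1^{k_1}X_2^{k_2}a,\qquad b^{(k)}=\sum_jc_j^{k_1}(c_j')^{k_2}Y_j^{k_3}b_j .$$
Each pair $a^{(k)},b^{(k)}$ is admissible. Since the $b_j$ have disjoint spectra, $\|a^{(k)}\|\,\|b^{(k)}\|\le(C\delta)^{|k|}$. Hence (6.2) gives
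$$\Big|I_\Xi\Big(\sum_jA_jB_j-ab\Big)\Big|\le(e^{C\delta}-1)\,d^mN\le C_0\delta\,d^mN . \tag{6.11}$$
Estimates (6.9), (6.10) and (6.11) together prove (6.4). ∎

### 6.3. Proof of Theorem 1

Fix $\delta$ so that $C_0\delta\le1/4$. Then fix $\varepsilon>0$ so that $C_\delta\sqrt\varepsilon\le1/4$, where $C_\delta$ is the constant in (6.4). From now on, constants may depend on $\delta$ and $\varepsilon$.

Consider a frame and an admissible pair with $\|a\|,\|b\|\le1$. If $\log(2+|\xi|)\le\varepsilon\sigma$, Proposition 3 gives
$$d^{-m}|I_\Xi(ab)|\le\tfrac12N+Ce^{-\sigma L/3}.$$

Otherwise, $|\xi|\ge e^{\varepsilon\sigma}/2$ once $\sigma$ is large. The spectra of $a$ and $b$ lie in the unit ball and $q\in C_b^\infty(\overline Q)$. So each $x$-derivative of $qab$ is bounded in $L^1(Q_L)$, uniformly in $a$ and $b$. Integration by parts gives $|I_\Xi(ab)|\le C_k|\xi|^{-k}$ for every $k$. Choosing $k\ge L/(3\varepsilon)$, we find $|I_\Xi(ab)|\le Ce^{-\sigma L/3}$.

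Since $N$ is finite, taking the supremum in both cases yields
$$N(\sigma,\delta)\le Ce^{-\sigma L/3}\qquad\text{for all large }\sigma. \tag{6.12}$$

Now fix $\xi\in\mathbb R^n$ and a nonzero $a\in L^2(\mathbb R^n)$ with spectrum in $\{|\theta|\le\delta/2\}$. For $s=\sigma\ge2|\xi|$, the pair $a,a$ is admissible. Define the bounded continuous function
$$h(z)=\int_{\mathbb R^n}q(x,z)\,a(x)^2e^{i\xi\cdot x}\,dx .$$
For $0<\ell<L/3$, estimate (6.12) gives $\int_0^Lh(z)e^{-\sigma z}\,dz=O(e^{-\sigma\ell})$ as $\sigma\to\infty$.

It follows that the entire function
$$\Phi(\zeta)=\int_0^\ell h(z)e^{\zeta(\ell-z)}\,dz$$
is bounded on the positive real axis. It is also of exponential type and bounded for $\operatorname{Re}\zeta\le0$. The Phragmén–Lindelöf principle, applied in the two right quadrants, shows that $\Phi$ is bounded, hence constant. Since $\Phi(\zeta)\to0$ as $\zeta\to-\infty$, we get $\Phi=0$. Thus $h=0$ on $(0,\ell)$.

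As $\xi$ is arbitrary, $q(\cdot,z)a^2=0$ for $0<z<L/3$. The function $a$ is real analytic and not identically zero, so $q=0$ in $Q_{L/3}$. Finally, $L>0$ was arbitrary. Therefore $q_1=q_2$ in $Q$. ∎

## Appendix

### Proof of Lemma 4

*Comparison of frames.* Let $\rho\ge1$ and let $\Xi=(\xi,\omega,s)$ be a frame. Suppose that $|\tilde\xi-\xi|+|\tilde s-s|\le5\rho$ and $\operatorname{Re}\tilde s=\sigma$. Choose a frame $\tilde\Xi=(\tilde\xi,\tilde\omega,\tilde s)$ with $\omega\cdot\tilde\omega\ge0$, and mark the associated quantities with a tilde. Then
$$|\xi'|\,|\omega-\tilde\omega|\le\sqrt2\operatorname{dist}(\xi',\mathbb R\tilde\omega)\le C\rho .$$
In particular $|\tilde\xi_\pm-\xi_\pm|\le C\rho$. Since $|\xi_\pm|\le K+2|\xi'|$, we also have
$$\big|\tilde\xi_\pm(\theta_0\mp\tilde\omega\cdot\theta')-\xi_\pm(\theta_0\mp\omega\cdot\theta')\big|\le C(\rho+K)|\theta| .$$
Moreover, $K\le\tilde K+C\rho\le C\rho\tilde K$. Hence, with an absolute constant $C_2\ge1$,
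$$|\theta|_{\tilde\Xi,k}\le C_2\rho\,|\theta|_{\Xi,k}\quad(k=1,2),\qquad\tilde d\le6\rho d . \tag{A.1}$$

*Translated spectra.* Let $\theta^1,\theta^2\in\mathbb R^n$ and $l\in\mathbb R$ have modulus at most $\rho$. Suppose that $a$ has spectrum in $\{|\theta-\theta^1|_{\Xi,1}\le\delta\rho\}$ and $b$ has spectrum in $\{|\theta-\theta^2|_{\Xi,2}\le\delta\rho\}$. We claim that
$$|I_\Xi(e^{ilz}ab)|\le C\rho^{2n+m}d^mN\|a\|\,\|b\|, \tag{A.2}$$
with $C$ independent of $\delta$.

By a volume count, each of these two balls is covered by at most $C\rho^{2n}$ balls of radius $\delta/(C_2\rho)$ for the same norm, with centers of Euclidean length at most $2\rho$. Split $a=\sum_\imath a_\imath$ and $b=\sum_\jmath b_\jmath$ accordingly, into pieces with disjoint spectra.

For two pieces with centers $c$ and $c'$, take $\tilde\xi=\xi+c+c'$ and $\tilde s=s-il$. Then
$$I_\Xi(e^{ilz}a_\imath b_\jmath)=I_{\tilde\Xi}\big((e^{-ic\cdot x}a_\imath)(e^{-ic'\cdot x}b_\jmath)\big).$$
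By (A.1), the pair on the right is admissible for $\tilde\Xi$. This term is therefore at most $(6\rho d)^mN\|a_\imath\|\,\|b_\jmath\|$ in modulus. Summing with the Cauchy–Schwarz inequality gives (A.2).

*Proof of (6.2).* Multiply $z^j$ by a fixed cutoff equal to $1$ on $[0,L]$ and take the Fourier transform. This gives, on $[0,L]$,
$$z^j=\int_{\mathbb R}e^{ilz}g_j(l)\,dl,\qquad\int_{\mathbb R}(1+|l|)^{2n+m}|g_j(l)|\,dl\le C^j .$$
Now apply (A.2) with $\theta^1=\theta^2=0$ and $\rho=1+|l|$.

*Proof of (6.3).* Using an extension operator that acts only in $z$, extend $A$ to a function of period $L+2$ in $z$ with comparable norms. Write $A=\sum_le^{ilz}A_l(x)$, where $l\in\frac{2\pi}{L+2}\mathbb Z$.

Let $\theta''$ denote orthonormal coordinates of the part of $\theta'$ orthogonal to $\omega$. Partition $\mathbb R^n$ into unit cubes in the coordinates
$$\big(\theta_+,\ (1+|\xi_+|/K)\theta_-,\ \theta''\big),$$
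indexed by $\mathbf j=(j_+,j_-,j'')\in\mathbb Z^n$. Each cube has diameter at most $C$ for $|\cdot|_{\Xi,1}$. Let $\theta_{\mathbf j}$ be its center, let $A_{\mathbf j,l}$ be the part of $A_l$ with spectrum in it, and put $\rho_{\mathbf j,l}=1+|\theta_{\mathbf j}|+|l|$.

On this cube, $1+|j_-|\le C(1+|\theta|)(1+K^{-1}|\xi_+\theta_-|)$. Plancherel's theorem therefore gives
$$\sum_{\mathbf j,l}\rho_{\mathbf j,l}^{2(M-1)}(1+|j_-|)^2\|A_{\mathbf j,l}\|^2\le C\|A\|_{\Xi,1}^2 .$$
We have $1+|j_+|+|j''|+|l|\le C\rho_{\mathbf j,l}$, and $(j_+,j'',l)$ ranges over a lattice of dimension $n$. Hence $\sum_{\mathbf j,l}\rho_{\mathbf j,l}^{-2n}(1+|j_-|)^{-2}\le C$. As $M-1=3n+m$, the Cauchy–Schwarz inequality gives
$$\sum_{\mathbf j,l}\rho_{\mathbf j,l}^{2n+m}\|A_{\mathbf j,l}\|\le C\|A\|_{\Xi,1}.$$

Decompose $B$ in the same way, with $+$ and $-$ exchanged, and call the corresponding weights $\rho'_{\mathbf j',l'}$. Apply (A.2) to each pair of pieces, with $\rho=C\delta^{-1}\rho_{\mathbf j,l}\,\rho'_{\mathbf j',l'}$, and sum. This proves (6.3). ∎

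### Examples of condition (H)

*Case (ii).* If $p\ge0$ is bounded and independent of $t$, conservation of energy shows that its Dirichlet propagator on $H_0^1\times L^2$ has norm at most $C(1+|t-t'|)$. Duhamel's formula and Young's inequality then give (1.2) with $m_0=2$. In particular, this applies to $p=0$.

In case (ii), take $p=\mathbf 1_{z>L_0}q$. Composing the propagators on $t<-T$, $|t|\le T$ and $t>T$ gives the bound $C(1+|t-t'|)^2$. Hence (1.2) holds with $m_0=3$.

*Case (i).* Take $p=\mathbf 1_{z>L_0}q$ and $V(z)=\|p(\cdot,z)\|_{L^\infty}$, with $L_0$ so large that $\int_0^\infty zV(z)\,dz\le1/2$. After conjugation by $e^{\pm\gamma t}$ and Fourier transformation in $x$, the operator $G_0^\pm$ has kernel
$$\zeta^{-1}\sinh\big(\zeta\min(z,z')\big)\,e^{-\zeta\max(z,z')},\qquad\zeta^2=(\pm\gamma+i\theta_0)^2+|\theta'|^2,\quad\operatorname{Re}\zeta>0 .$$
Its modulus is at most $\min(z,z')\le\sqrt{zz'}$. Thus $V^{1/2}G_0^\pm V^{1/2}$ has norm at most $1/2$ on $e^{\pm\gamma t}L^2(Q)$, for every $\gamma>0$.

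Since $|p|\le V$, the $j$-th term of the Born series $\sum_{j\ge0}(-G_0^\pm p)^jG_0^\pm$ has norm at most $C\gamma^{-4}2^{-j}$ from $e^{\pm\gamma t}L^2(Q)$ to $e^{\pm\gamma t}H_0^1(Q)$, for $0<\gamma\le1$. Its sum is $G_p^\pm$, by uniqueness for the initial boundary value problem. Hence (1.2) holds with $m_0=4$. ∎
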